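\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,geometry,hyperref}

\newtheorem{lemma}{Lemma}
\numberwithin{lemma}{section}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RC}{\mathrm{RC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\MH}{\mathrm{MH}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title[Doubling and rigidity in the MPSS]{Doubling and rigidity in the
magnitude-path spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hepworth and Roff asked which patterns of nonzero groups can occur in the
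magnitude-path spectral sequence (MPSS) of a directed graph. We show that for
undirected graphs, the original setting of magnitude homology, these patterns
obey global laws that fail for directed graphs. The main one is a doubling
theorem. With mod $2$ coefficients, the magnitude homology of any metric space
in length $\ell$ and degrees up to $k$ is no larger than its magnitude homology
in length $2\ell$ and degrees up to $2k$, and every differential in the MPSS of
a graph forces differentials at twice its length. Consequently a finite graph
is either diagonal mod $2$, or has off-diagonal magnitude homology in a set of
lengths of positive density. Over any field, we prove that a graph with nonzero
first path homology has nonzero bigraded path homology in every degree, and
that the magnitude homology of a finite graph grows exponentially unless the
graph embeds isometrically in a hypercube.
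\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Magnitude homology was defined by Hepworth and Willerton for undirected
graphs~\cite{HW}, and later extended to metric spaces and enriched
categories~\cite{LS}. It is the first page of the \emph{magnitude-path spectral
sequence}, or \emph{MPSS}, whose second page was shown by Asao to contain path
homology~\cite{Asao}. Hepworth and Roff named that page \emph{bigraded path
homology} and proved excision and K\"unneth theorems for every page~\cite{HR}.
Livernet, Roff and Whitehouse have since attached a homotopy theory to each
page from the second onwards~\cite{LRW}.

The open questions in~\cite{HR} begin with realisation problems: where can the
MPSS be nonzero, and how far can its entries be controlled? Directed graphs
allow very fine control. For $m\geq3$, the bi-directed cycle $C_{m,1}$ has
exactly one generator of magnitude homology off the diagonal, and exactly one
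nonzero differential after the first page~\cite[Section~9]{HR}. Ivanov and
Mukoseev construct directed graphs whose off-diagonal magnitude homology lies
in a single prescribed bidegree~\cite{IM}. For undirected graphs one can embed
prescribed groups in magnitude homology~\cite{KY,SS}, but these constructions
do not control what else appears. In the non-diagonal examples that have been
computed completely, such as cycles~\cite{Gu} and tope
graphs~\cite{KL,Koizumi}, the off-diagonal classes come in infinite families.

This paper shows that such recurrence is forced by the symmetry of the metric.
From now on a \emph{graph} is finite, connected and undirected. We write
$\MH_{k,\ell}(a,b)$ for the summand of magnitude homology in degree $k$ and
length $\ell$ that starts at $a$ and ends at $b$, and $\MH_{k,\ell}(a,-)$ for
the sum of these over all $b$. Our main results are the following
\emph{doubling theorems}, in which the coefficients are $\F$.
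\begin{itemize}
\item[(A)] For every metric space, every point $a$, and all $k$ and $\ell$,
\[
  \sum_{i\leq k}\dim\MH_{i,\ell}(a,-)
  \ \leq\
  \sum_{i\leq 2k}\dim\MH_{i,2\ell}(a,a).
\]
(Theorem~\ref{thm:doubling}.)
\item[(B)] Every nonzero differential in the MPSS of a graph, running from
length $\ell$ to length $\ell-r$, forces a sequence of nonzero differentials
that together span the lengths from $2\ell$ to $2\ell-2r$ and whose degrees are
at most twice its own. (Theorem~\ref{thm:ladder}.)
\end{itemize}

A graph is \emph{diagonal} if its magnitude homology vanishes for $k\neq\ell$.
Work on this property has concentrated on obstructions in low
degrees~\cite{AHK,IM} and on combinatorial sufficient
conditions~\cite{Gu,MNST}. The doubling theorems show that it is an asymptotic
property.
\begin{itemize}
\item[(C)] Over $\F$, a graph that is not diagonal has off-diagonal magnitude
homology in a set of lengths of positive lower density, and in bidegrees with
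$\ell$ arbitrarily large and $\ell/k$ bounded away from $1$.
(Theorem~\ref{thm:gap}.)
\end{itemize}
Since diagonality is equivalent to Koszulness of the distance
algebra~\cite{IM}, this is a counterpart to the theorem of Avramov and Peeva
that a standard graded commutative algebra whose residue field has finite
regularity is Koszul~\cite{AP}.

We prove two further rigidity theorems, which hold over every field.
\begin{itemize}
\item[(D)] If a graph has nonzero first path homology, then its MPSS contains
all the classes and differentials that occur, from page two onwards, in the
MPSS of a certain directed cycle. In particular its bigraded path homology is
nonzero in every degree. (Theorem~\ref{thm:cycles}.)
\item[(E)] The magnitude homology of a graph grows exponentially unless the
graph embeds isometrically in a hypercube. (Theorem~\ref{thm:growth}.)
\end{itemize}
Each of (A)--(E) is false for directed graphs, as $C_{m,1}$ already shows.

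The doubling theorems come from reversing tuples. A tuple of length $2\ell$ that
is fixed by reversal is a tuple of length $\ell$ followed by its mirror image.
This suggests Smith theory~\cite[Chapter~III]{Bredon}, applied to an edgewise
subdivision~\cite{Segal} of the filtered nerve. The classical inequalities
bound the degrees of the resulting classes from below, whereas (C) needs a
bound from above. We obtain one from the cup product, by sending a cocycle $y$
to the product $yy^\dagger$ with its mirror image. Using a squaring map to
identify Tate cohomology is an established technique, and our
Proposition~\ref{prop:localisation} is in the spirit of Lipshitz and
Treumann's work on Hochschild homology~\cite{LT}. Smith inequalities for
barcodes appear in work of Shelukhin~\cite{Shelukhin}. Result (D) is related to
the girth theorem of Asao, Hiraoka and Kanazawa~\cite{AHK}, and to Virk's
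theorem that suitably isolated closed geodesics create odd-dimensional
Vietoris--Rips homology~\cite{Virk}; here no isolation hypothesis is needed.
The last step in the proof of (E) is a theorem of Roth and Winkler~\cite{RW}.

\subsection*{Open questions}
Our results have three limitations, each of which leaves a question.
\begin{itemize}
\item Results (A)--(C) are proved only in characteristic $2$. Integrally they
leave one case open (Corollary~\ref{cor:integral}): can the off-diagonal
magnitude homology of a graph be a nonzero finite group of odd order?
\item Is the bigraded path homology of a graph always either trivial or
infinite-dimensional? Result (D) settles this when the first path homology is
nonzero. Result (B) does not settle it in general, because the new
differentials may be shorter than the original one.
\item Result (E) is not a characterisation (Example~\ref{eg:growth}). Is the
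growth of the magnitude homology of a graph always either polynomial or
exponential?
\end{itemize}

\section{The magnitude-path spectral sequence}\label{sec:MPSS}

We recall what we need from~\cite[Section~2]{HR}, adding the cup product and a
normal form for the filtered complex. Coefficients lie in a field $\K$. Metric
spaces are classical ones, so distances are finite, symmetric, and positive
between distinct points. A graph carries its shortest path metric, and is
regarded as a directed graph by giving each edge both orientations.

\subsection{Chains and the length filtration}

A \emph{$k$-simplex} of a metric space $X$ is a tuple $(x_0,\ldots,x_k)$ whose
consecutive entries are distinct. Its \emph{length} is
$d(x_0,x_1)+\cdots+d(x_{k-1},x_k)$. The \emph{reachability complex} $\RC(X)$
has the simplices as a basis, with
\[
  \partial(x_0,\ldots,x_k)=\sum_{i=0}^k(-1)^i(x_0,\ldots,\widehat{x_i},\ldots,x_k),
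\]
where a tuple with two equal consecutive entries is read as zero. Prefixing a
fixed point to every tuple is a contraction, so $\RC(X)$ has the homology of a
point. This contraction increases lengths by at most $\diam X$.

The simplices of length at most $\ell$ span a subcomplex $F_\ell$. The
\emph{magnitude chain complex} is $\MC_{\ast,\ell}(X)=F_\ell/F_{<\ell}$, and
its homology is the \emph{magnitude homology} $\MH_{\ast,\ell}(X)$. Deleting
the first or last entry of a simplex shortens it. So $\MC_{\ast,\ell}(X)$ is
the direct sum of subcomplexes $\MC_{\ast,\ell}(a,b)$, spanned by the simplices
from $a$ to $b$. This gives the summands $\MH_{k,\ell}(a,b)$ and
$\MH_{k,\ell}(a,-)$ of the introduction.

For a graph $G$, the MPSS is the spectral sequence of this filtration. We index
it by degree and length, writing $E^r_{[k,\ell]}$ for the term usually called
$E^r_{\ell,k-\ell}$. Thus
\[
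  E^1_{[k,\ell]}=\MH_{k,\ell}(G),\qquad
  E^2_{[k,\ell]}=\PH_{k,\ell}(G),\qquad
  d^r\colon E^r_{[k,\ell]}\to E^r_{[k-1,\ell-r]}.
\]
All of these vanish for $k>\ell$, and $\PH_{k,k}(G)$ is the ordinary path
homology $\PH_k(G)$.

\subsection{Cochains}

Let $C^k(X)$ be the dual of $\RC_k(X)$, regarded as the space of functions on
$X^{k+1}$ that vanish whenever two consecutive entries agree. The direct sum
$C(X)=\bigoplus_kC^k(X)$ is a differential graded algebra under the dual
differential $\delta$ and the cup product
\[
  (fg)(x_0,\ldots,x_{p+q})=f(x_0,\ldots,x_p)\,g(x_p,\ldots,x_{p+q}).
\]
The induced products on magnitude cohomology and on the MPSS are studied
in~\cite{Hepworth,Kuribayashi}.

If $U\subseteq[0,\infty)$ is upward closed, let $C_U$ be the subcomplex of
cochains supported on simplices whose length lies in $U$. We abbreviate
$C_{[p,\infty)}$ to $C_{\geq p}$. Lengths add under the product, so
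\begin{equation}\label{eq:product}
  C_{\geq p}\cdot C_{\geq q}\subseteq C_{\geq p+q}
  \qquad\text{and}\qquad
  C_U\cdot C_U\subseteq C_{2U},
\end{equation}
where $2U=\{2\lambda:\lambda\in U\}$. For an arbitrary interval $I$, let $U$ be
its upward closure, put $U'=U\setminus I$, and define $C_I=C_U/C_{U'}$. The
elements of $C_I$ are the functions on simplices whose length lies in $I$. In
particular $C_{\{\ell\}}$ is dual to $\MC_{\ast,\ell}(X)$.

\subsection{Bars}

Let $G$ be a graph. Its reachability complex is finite-dimensional in each
degree, so it has a normal form~\cite{Barannikov}. As a filtered complex,
$\RC(G)$ is the direct sum of one copy of $\K$, in degree $0$ and filtration
$0$, and of two-dimensional complexes with basis $z,\partial z$. Fix such a
decomposition.

\begin{definition}
A two-dimensional summand is a \emph{bar of type $(k,\ell,r)$} if $z$ has
degree $k$ and filtration $\ell$, and $\partial z$ has filtration $\ell-r$,
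with $r\geq1$. We call $k$ its \emph{degree}, and say that it \emph{covers} the
integers $p$ with $\ell-r<p\leq\ell$.
\end{definition}

\begin{lemma}\label{lem:bars}
Let $G$ be a graph.
\begin{enumerate}
\item For $r\geq1$, the differential $d^r$ is nonzero on $E^r_{[k,\ell]}$ if
and only if there is a bar of type $(k,\ell,r)$.
\item Apart from one generator in bidegree $(0,0)$, the magnitude homology of
$G$ has a basis with two elements for each bar. For a bar of type $(k,\ell,r)$
they lie in bidegrees $(k,\ell)$ and $(k-1,\ell-r)$.
\item For integers $1\leq p\leq p'$, the map
$H^k(C_{\geq p'})\to H^k(C_{\geq p})$ is nonzero if and only if some bar of
degree $k$ covers both $p$ and $p'$.
\item Every bar has $r\leq\diam G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first three statements are checked on each summand. For the last, the
contraction of $\RC(G)$ shows that $\partial z$ bounds a chain of filtration at
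most $\ell-r+\diam G$. In any such chain the coefficient of $z$ is $1$, so its
filtration is at least $\ell$.
\end{proof}

\section{Doubling theorems}\label{sec:doubling}

Throughout this section $\K=\F$. We first state the two theorems, then develop
the squaring construction on which both depend, and finally give the proofs.

\subsection{The doubling theorems}

Dimensions below take values in $\mathbb{N}\cup\{\infty\}$.

\begin{theorem}[Doubling for magnitude homology]\label{thm:doubling}
Let $X$ be a metric space and $a\in X$. For all $k\geq0$ and $\ell\geq0$,
\[
  \sum_{i\leq k}\dim\MH_{i,\ell}(a,-)
  \ \leq\
  \sum_{i\leq 2k}\dim\MH_{i,2\ell}(a,a).
\]
\end{theorem}

\begin{theorem}[Doubling for the MPSS]\label{thm:ladder}
Let $G$ be a graph, let $r\geq1$, and suppose that $d^r$ is nonzero on
$E^r_{[k,\ell]}(G)$. Then there are triples $(k_i,\ell_i,r_i)$, for
$1\leq i\leq n$, with $r_i\geq1$ and such that:
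\begin{enumerate}
\item $d^{r_i}$ is nonzero on $E^{r_i}_{[k_i,\ell_i]}(G)$;
\item $2k\geq k_1>k_2>\cdots>k_n\geq1$;
\item each interval $(\ell_i-r_i,\ell_i]$ meets $(2\ell-2r,2\ell]$, and
together they cover it.
\end{enumerate}
In particular $r_i\geq r/k$ for some $i$.
\end{theorem}

Theorem~\ref{thm:doubling} is sharp: for a tree and $k=\ell\geq1$, both sides
equal the valence of $a$. It also has an immediate consequence for spaces of
any kind, with no hypothesis on geodesics.

\begin{corollary}
The mod $2$ magnitude homology of a bounded metric space either vanishes in all
positive degrees, or is nonzero in infinitely many degrees.
\end{corollary}

\begin{proof}
A nonzero class of positive degree has length $\ell>0$. Applying
Theorem~\ref{thm:doubling} repeatedly gives a nonzero class of length $2^j\ell$
for every $j$, and its degree is at least $2^j\ell/\diam X$.
\end{proof}

\subsection{Reversal and squaring}

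For a cochain $f$ on a metric space $X$, define
\[
  f^\dagger(x_0,\ldots,x_k)=f(x_k,\ldots,x_0).
\]
The metric is symmetric, so $\dagger$ acts on every $C_I$. It satisfies
$(fg)^\dagger=g^\dagger f^\dagger$, and it commutes with $\delta$ because we
work mod $2$.

\begin{definition}
Put $Nf=f+f^\dagger$ and $D=\delta+N$. For a homogeneous cochain $y$, put
\[
  \Phi(y)=yy^\dagger+(\delta y)y^\dagger.
\]
\end{definition}

Since $N^2=0$ and $N\delta=\delta N$, we have $D^2=0$. We write $H(C_I,D)$ for
the ungraded vector space $\ker D/\operatorname{im}D$. The notation $H^k(C_I)$
always refers to $\delta$. The map $\Phi$ is not linear, but it intertwines the
two differentials.

\begin{lemma}\label{lem:intertwine}
For homogeneous $y$ we have
$D\Phi(y)=(\delta y)(\delta y)^\dagger=\Phi(\delta y)$.
\end{lemma}

\begin{proof}
Put $w=(\delta y)y^\dagger$. The cochain $yy^\dagger$ is fixed by $\dagger$,
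and the Leibniz rule gives $\delta(yy^\dagger)=w+w^\dagger$. Hence
$D(yy^\dagger)=Nw$. Also $Dw=(\delta y)(\delta y)^\dagger+Nw$. Adding these
gives the first equality, and the second holds because $\delta^2=0$.
\end{proof}

\begin{proposition}[Localisation]\label{prop:localisation}
Let $X$ be a finite metric space and $I$ a bounded interval, with $U$ and $U'$
as in Section~\ref{sec:MPSS}. Let $y_1,\ldots,y_n\in C_U$ be homogeneous
cochains with $\delta y_i\in C_{U'}$, whose classes form a basis of
$H^\ast(C_I)$. Then $\Phi(y_1),\ldots,\Phi(y_n)$ represent a basis of
$H(C_{2I},D)$.
\end{proposition}

\begin{proof}
Both $C_I$ and $C_{2I}$ are finite-dimensional. Choose homogeneous
$w_1,\ldots,w_s\in C_U$ such that the images of the $y_i$, the $w_j$ and the
$\delta w_j$ form a basis of $C_I$. By~\eqref{eq:product}, $\Phi$ carries
homogeneous elements of $C_U$ into $C_{2U}$, and those of $C_{U'}$ into
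$C_{2U'}$. Let
\[
  \Psi\colon C_I\long\to C_{2I}=C_{2U}/C_{2U'}
\]
be the linear map given by $\Phi$ on the chosen basis.
Lemma~\ref{lem:intertwine} shows that $D\Psi(y_i)=0$, that
$D\Psi(w_j)=\Psi(\delta w_j)$, and that $D\Psi(\delta w_j)=0$. Therefore
$D\Psi=\Psi\delta$, and it suffices to show that $\Psi$ is a quasi-isomorphism.

Give $C_{2I}$ the decreasing filtration by degree, and $C_I$ the decreasing
filtration by twice the degree. These filtrations are finite and $\Psi$
preserves them. On associated graded spaces, the differential of $C_I$ is zero,
the differential of $C_{2I}$ is $N$, and $\Psi$ sends each basis element $y$ to
$yy^\dagger$.

Restriction identifies $\ker N/\operatorname{im}N$ with the functions on those
simplices that are fixed by reversal. A fixed simplex cannot have odd degree,
since its two middle entries would be equal. So the fixed simplices are exactly
the tuples
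\[
  (x_0,\ldots,x_{k-1},x_k,x_{k-1},\ldots,x_0),
\]
where $(x_0,\ldots,x_k)$ is a simplex of half the length. This identifies
$\ker N/\operatorname{im}N$ with $C_I$. The value of $yy^\dagger$ on the
displayed simplex is
\[
  y(x_0,\ldots,x_k)^2=y(x_0,\ldots,x_k).
\]
So the map induced by $\Psi$ on the homology of the associated graded spaces is
the identity on a basis of $C_I$. As the filtrations are finite, $\Psi$ is a
quasi-isomorphism.
\end{proof}

We use this proposition through the following consequence, which needs no
finiteness assumption.

\begin{corollary}\label{cor:independent}
Let $X$ be a metric space, and let $I$ be either $\{\ell\}$ or $[\ell,\infty)$.
Let $y_1,\ldots,y_n$ be homogeneous cocycles in $C_I$ whose cohomology classes
are linearly independent. Then the cochains $y_iy_i^\dagger$ are $D$-cocycles
in $C_{2I}$, and their classes in $H(C_{2I},D)$ are linearly independent.
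\end{corollary}

\begin{proof}
Extend each $y_i$ by zero to an element of $C_U$. If $I=\{\ell\}$, then
$(\delta y_i)y_i^\dagger$ is supported in lengths greater than $2\ell$. If
$I=[\ell,\infty)$, then $\delta y_i=0$. In both cases
$\Phi(y_i)=y_iy_i^\dagger$ in $C_{2I}$, and this is a $D$-cocycle by
Lemma~\ref{lem:intertwine}.

The complex $C_I$ is dual to a chain complex spanned by the simplices with
length in $I$. In that complex choose cycles $z_1,\ldots,z_n$ dual to the
$y_i$. They involve only the points of a finite subspace $Y$, and only lengths
in a bounded initial segment $I_0$ of $I$. Pairing with the $z_j$ shows that
the $y_i$ stay independent in $H^\ast(C_{I_0}(Y))$. Extend them to a basis and
apply Proposition~\ref{prop:localisation}. It follows that the $y_iy_i^\dagger$
have independent images under the restriction map
$H(C_{2I}(X),D)\to H(C_{2I_0}(Y),D)$.
\end{proof}

\subsection{Proofs of the doubling theorems}

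It remains to pass from $D$ back to $\delta$. Say that a cochain has
\emph{height at most $m$} if its components of degree greater than $m$ vanish.

\begin{lemma}\label{lem:height}
Let $B$ be a subcomplex of some $C_I$, closed under $\dagger$.
\begin{enumerate}
\item Let $z\in B$ be a $D$-cocycle of height at most $m$, and let $z_m$ be its
component of degree $m$. Then $\delta z_m=0$. If $z_m$ is zero in $H^m(B)$,
then the class of $z$ in $H(B,D)$ has a representative of height at most $m-1$.
\item The $D$-cocycles of height at most $m$ span a subspace $V_m$ of $H(B,D)$
whose dimension is at most $\sum_{i\leq m}\dim H^i(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of $Dz$ in degree $m+1$ is $\delta z_m$, so this vanishes. If
$z_m=\delta c$ with $c\in B$ of degree $m-1$, then $z+Dc$ has height at most
$m-1$. This proves (1). It also shows that the kernel of the linear map
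$z\mapsto[z_m]\in H^m(B)$ is carried into $V_{m-1}$. Hence
$\dim V_m/V_{m-1}\leq\dim H^m(B)$, and (2) follows because $V_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:doubling}]
Let $n$ be an integer no larger than the left-hand side. By duality there are
$n$ homogeneous cocycles $y_i\in C_{\{\ell\}}$, of degree at most $k$ and
supported on simplices starting at $a$, whose classes are independent. Let
$B\subseteq C_{\{2\ell\}}$ consist of the cochains supported on simplices from
$a$ to $a$. This subcomplex is closed under $\dagger$, is dual to
$\MC_{\ast,2\ell}(a,a)$, and contains every $y_iy_i^\dagger$. These $n$
cochains have height at most $2k$. By Corollary~\ref{cor:independent} they are
independent in $H(C_{\{2\ell\}},D)$, and hence in $H(B,D)$.
Lemma~\ref{lem:height}(2) now shows that the right-hand side is at least $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ladder}]
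By Lemma~\ref{lem:bars} there is a cocycle $y\in C_{\geq\ell}$ of degree $k$
that is nonzero in $H^k(C_{\geq\ell-r+1})$. It is then nonzero in
$H^k(C_{\geq q})$ for every integer $q$ in $(\ell-r,\ell]$.

Let $p$ be an integer in $(2\ell-2r,2\ell]$. Lengths in $G$ are integers, so
$C_{\geq p/2}=C_{\geq\lceil p/2\rceil}$, and $\lceil p/2\rceil$ lies in
$(\ell-r,\ell]$. By Corollary~\ref{cor:independent}, the cochain $yy^\dagger$
represents a nonzero class in $H(C_{\geq p},D)$. Let $\kappa(p)$ be the least
height of a representative of this class. Then $\kappa(p)\leq2k$. Also
$\kappa(p)\geq1$, because $p\geq1$ and so $C_{\geq p}$ vanishes in degree $0$.
A representative in $C_{\geq p'}$ is also one in $C_{\geq p}$ when $p\leq p'$,
so $\kappa$ is nondecreasing.

Let $k_1>\cdots>k_n$ be the values taken by $\kappa$. Fix $i$, and let $[p,p']$
be the interval of integers on which $\kappa$ equals $k_i$. Choose a
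representative $z\in C_{\geq p'}$ of height $k_i$. Its top component is a
$\delta$-cocycle in $C_{\geq p'}$. By Lemma~\ref{lem:height}(1) that component
is nonzero in $H^{k_i}(C_{\geq p})$, since otherwise $\kappa(p)<k_i$. So by
Lemma~\ref{lem:bars}(3) there is a bar, of type $(k_i,\ell_i,r_i)$ say, that
covers $p$ and $p'$. These bars give (1)--(3). Finally, at most $2k$ bars cover
$2r$ integers, so one of them covers at least $r/k$.
\end{proof}

\section{Diagonality}\label{sec:diagonal}

We now iterate the doubling theorems. The coefficients are still $\F$ unless
stated otherwise. Let $\Lambda(G)$ be the set of lengths $\ell$ for which
$\MH_{k,\ell}(G)\neq0$ for some $k\neq\ell$.

\begin{theorem}[Gap theorem for magnitude homology]\label{thm:gap}
For a graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is diagonal over $\F$.
\item Only finitely many off-diagonal groups $\MH_{k,\ell}(G)$ are nonzero.
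\item For each $\varepsilon>0$, only finitely many groups $\MH_{k,\ell}(G)$
with $\ell>(1+\varepsilon)k$ are nonzero.
\item For each vertex $a$, only finitely many off-diagonal groups
$\MH_{k,\ell}(a,a)$ are nonzero.
\item The set $\Lambda(G)$ has lower density zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2), and (2) implies each of (3), (4) and (5). So suppose
that $\MH_{k,\ell}(a,-)\neq0$ for some vertex $a$ and some $\ell>k$. We show
that (3), (4) and (5) all fail.

Theorem~\ref{thm:doubling} and induction give, for every $j\geq1$, a degree
$k_j\leq2^jk$ with $\MH_{k_j,2^j\ell}(a,a)\neq0$. Since $2^j\ell/k_j\geq\ell/k>1$,
conditions (3) and (4) fail.

By Lemma~\ref{lem:bars}(2), there is a bar of type $(k,\ell,r)$ or of type
$(k+1,\ell+r,r)$. In either case we have a bar of some type $(k_0,\ell_0,r)$
with $\ell_0>k_0$. We claim that, for every $j\geq0$, each integer $p$ in
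\[
  W_j=\bigl(2^j(\ell_0-1),\,2^j\ell_0\bigr]
\]
is covered by a bar of degree at most $2^jk_0$. This holds for $j=0$. If $j>0$
and $p\in W_j$, then $\lceil p/2\rceil\in W_{j-1}$, and we apply
Theorem~\ref{thm:ladder} to a bar of degree at most $2^{j-1}k_0$ that covers
$\lceil p/2\rceil$. This proves the claim.

Let $(k',\ell',r')$ be the type of such a bar covering $p\in W_j$. Then
\[
  \ell'\geq p>2^j(\ell_0-1)\geq2^jk_0\geq k',
\]
so $\ell'\in\Lambda(G)$. Writing $\Delta=\diam G$, we also have
$\ell'<p+\Delta$ by Lemma~\ref{lem:bars}(4). As $W_j$ contains $2^j$ integers,
$\Lambda(G)$ has at least $2^j/\Delta$ elements below $2^j\ell_0+\Delta$. This
holds for all $j$, so the lower density of $\Lambda(G)$ is at least
$1/(2\ell_0\Delta)$, and (5) fails.
\end{proof}

\begin{corollary}\label{cor:integral}
If the integral magnitude homology of a graph has only finitely many nonzero
off-diagonal groups, then all of them are finite of odd order.
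\end{corollary}

\begin{proof}
By the universal coefficient theorem, condition (2) of Theorem~\ref{thm:gap}
holds. So $G$ is diagonal over $\F$, and $\MH_{k,\ell}(G;\Z)\otimes\F=0$ for
$k<\ell$. These groups are finitely generated.
\end{proof}

The argument also constrains the magnitude cohomology ring $\MH^{\ast,\ast}(G)$
of a diagonal graph.

\begin{corollary}\label{cor:anisotropic}
Let $G$ be diagonal over $\F$. Then $yy^\dagger\neq0$ for every nonzero
$y\in\MH^{k,k}(G)$.
\end{corollary}

\begin{proof}
Represent $y$ by a cocycle. By Corollary~\ref{cor:independent}, $yy^\dagger$ is
nonzero in $H(C_{\{2k\}},D)$. If it were a $\delta$-coboundary, then by
Lemma~\ref{lem:height} some $H^i(C_{\{2k\}})$ with $i<2k$ would be nonzero.
\end{proof}

For general graphs this conclusion fails, so Theorem~\ref{thm:doubling} cannot
be proved just by multiplying classes by their mirror images.

\begin{example}[A trapezohedron]
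Let $T$ have vertices $a$, $b$, $u_i$ and $v_i$ for $i\in\Z/4$, and edges
$au_i$, $u_iv_i$, $u_{i+1}v_i$ and $v_ib$. There are eight paths of length $3$
from $a$ to $b$. In $C_{\{3\}}$, the coboundary of the indicator function of
$(a,u_i,b)$, or of $(a,v_i,b)$, is the sum of the indicators of two such paths.
These relations join the eight paths in a cycle. So their indicators all
represent one nonzero class $y\in\MH^{3,3}(T)$.

It follows that $yy^\dagger$ is represented by the indicator of
$(a,u_1,v_1,b,v_3,u_3,a)$. Since $b$ is the only common neighbour of $v_1$ and
$v_3$, this is the coboundary in $C_{\{6\}}$ of the indicator of
$(a,u_1,v_1,v_3,u_3,a)$. Thus $yy^\dagger=0$, and the class promised by the
doubling argument appears off the diagonal instead.
\end{example}

\section{Cycles and bigraded path homology}\label{sec:cycles}

We return to an arbitrary field $\K$. Hepworth and Roff showed that, for
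$m\geq3$, the bigraded path homology of the directed cycle $Z_m$ has one
generator in each of the bidegrees $(2j,jm)$ and $(2j+1,jm+1)$. Apart from the
one in bidegree $(0,0)$, they cancel in pairs under
$d^{m-1}$~\cite[Theorem~8.2]{HR}. We will find this whole pattern inside the
MPSS of any graph with nonzero first path homology.

A closed walk determines a $1$-cycle in $F_1$, namely the sum of its oriented
edges. Such cycles span all the $1$-cycles in $F_1$, and $\PH_1(G)$ is the
quotient of this space by those that bound in $F_2$.

\begin{theorem}[Recurrence of the shortest essential cycle]\label{thm:cycles}
Let $G$ be a graph with $\PH_1(G)\neq0$. Let $n$ be the least length of a
closed walk whose class in $\PH_1(G)$ is nonzero, and put $m=\lceil n/2\rceil$.
Then $m\geq3$, and for every $j\geq0$ the differential
\[
  d^{m-1}\colon E^{m-1}_{[2j+2,\,(j+1)m]}(G)\longrightarrow
  E^{m-1}_{[2j+1,\,jm+1]}(G)
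\]
is nonzero. In particular, $\PH_{k,\ast}(G)\neq0$ for every $k\geq0$.
\end{theorem}

Thus the finite spectral sequences of the bi-directed cycles
in~\cite[Theorem~9.3]{HR} are not realised by any undirected graph, even from
the second page onwards, except when that page is trivial.

Here is an outline of the proof. A shortest essential walk is an isometrically
embedded cycle $Y$. It need not be a retract of $G$, but there is a cochain $b$
on all of $G$ that detects it. We use the products $b(\delta b)^j$ to detect
cycles obtained by repeatedly joining $Y$ with itself. The only external input
is the following calculation.

\begin{theorem}[{Gu~\cite[Section~4]{Gu}}]\label{thm:Gu}
Let $Y$ be the undirected cycle of length $n\geq5$, and put
$m=\lceil n/2\rceil$. The integral magnitude homology of $Y$ is free, and is
concentrated in the bidegrees $(2s+t,\,ms+t)$ with $s,t\geq0$.
\end{theorem}

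Over any field it follows that
\begin{equation}\label{eq:vanishing}
  \MH_{2j+1,\lambda}(Y)=0\ \text{ for }\lambda>jm+1,
  \qquad
  \MH_{2j+2,\lambda}(Y)=0\ \text{ for }\lambda>(j+1)m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
\emph{Step 1: the cycle.}
Closed walks of lengths $2$, $3$ and $4$ are zero in $\PH_1(G)$, as one sees
from the boundaries of $(x,y,x)$, of $(x,y,z)$, and of $(x,y,z)-(x,w,z)$. So
$n\geq5$ and $m\geq3$. Let $\gamma$ be a closed walk of length $n$ with nonzero
class. Choose a linear functional on $\PH_1(G)$ taking the value $1$ on
$\gamma$, pull it back to the $1$-cycles in $F_1$, and extend it linearly to a
function $\beta$ on oriented edges. The sum of $\beta$ along any closed walk
shorter than $\gamma$ is zero. In particular $\beta(y,x)=-\beta(x,y)$.

Suppose that two positions on $\gamma$ were closer in $G$ than along $\gamma$.
A shortest path between them would cut $\gamma$ into two shorter closed walks,
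and the sums of $\beta$ along these would add up to $1$. This is impossible. So
$\gamma$ runs once around an isometrically embedded $n$-cycle $Y$, and $\RC(Y)$
is a filtered subcomplex of $\RC(G)$.

\emph{Step 2: the cochains.}
For each ordered pair of vertices choose a shortest path from $x$ to $y$, and
let $b(x,y)$ be the sum of $\beta$ along it. Then $b\in C^1(G)$ lies in
$C_{\geq1}$ and agrees with $\beta$ on edges. Put $\alpha=\delta b$. The value
\[
  \alpha(x,y,z)=b(x,y)+b(y,z)-b(x,z)
\]
is the sum of $\beta$ along a closed walk of length at most
$2(d(x,y)+d(y,z))$. Hence $\alpha\in C_{\geq m}$, and by~\eqref{eq:product},
\begin{equation}\label{eq:cochains}
  b\alpha^j\in C_{\geq jm+1},
  \qquad
  \delta(b\alpha^j)=\alpha^{j+1}\in C_{\geq(j+1)m}.
\end{equation}
For any vertex $v$, cancelling terms around $\gamma$ gives
\begin{equation}\label{eq:telescope}
  \sum_{(x,y)\in\gamma}\alpha(v,x,y)=\sum_{(x,y)\in\gamma}b(x,y)=1.
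\end{equation}

\emph{Step 3: the chains.}
We construct cycles $c_j\in F_{jm+1}\RC_{2j+1}(Y)$ with
$\langle b\alpha^j,c_j\rangle=1$, starting from $c_0=\gamma$. Given $c_j$, let
$c=c_j\ast\gamma$, where $\ast$ is the bilinear extension of concatenation of
tuples. We have
$\partial c=(\partial c_j)\ast\gamma+c_j\ast(\partial\gamma)=0$. Since
$\diam Y\leq m$, the chain $c$ has filtration at most
$(jm+1)+m+1=(j+1)m+2$. The definition of the cup product and
equation~\eqref{eq:telescope} give
\[
  \langle b\alpha^{j+1},c\rangle=\langle b\alpha^j,c_j\rangle=1.
\]
By~\eqref{eq:vanishing} the group $\MH_{2j+3,(j+1)m+2}(Y)$ is zero. So
$c=c_{j+1}+\partial e$ in $\RC(Y)$, with $c_{j+1}\in F_{(j+1)m+1}$ and
$e\in F_{(j+1)m+2}$. As $m\geq3$ we have $(j+1)m+2<(j+2)m$,
and~\eqref{eq:cochains} gives
\[
  \langle b\alpha^{j+1},\partial e\rangle=\langle\alpha^{j+2},e\rangle=0.
\]
Therefore $c_{j+1}$ has the required properties.

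\emph{Step 4: the differential.}
The complex $\RC(Y)$ is acyclic in positive degrees, so $c_j=\partial e_j$ for
some $e_j\in\RC_{2j+2}(Y)$. Choose $e_j$ with the least possible filtration
$\lambda$. If $\lambda>(j+1)m$, then $e_j$ is a cycle in
$\MC_{2j+2,\lambda}(Y)$. By~\eqref{eq:vanishing} we could then lower its
filtration by subtracting a boundary. Hence $e_j\in F_{(j+1)m}$. It therefore
defines a class in $E^{m-1}_{[2j+2,(j+1)m]}(G)$, whose image under $d^{m-1}$ is
the class of $c_j$.

If that image were zero, then in $\RC(G)$ we would have
\[
  c_j\in F_{jm}+\partial F_{(j+1)m-1}.
\]
By~\eqref{eq:cochains}, the cochain $b\alpha^j$ vanishes on both terms. This
contradicts $\langle b\alpha^j,c_j\rangle=1$.

The last statement follows because $m-1\geq2$ and $\PH_{0,0}(G)=\K$.
\end{proof}

\section{Growth}\label{sec:growth}

Our last result uses the symmetry of the metric in a different way: it makes
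the matrix
\[
  Z(q)=\bigl(q^{d(x,y)}\bigr)_{x,y\in V(G)}
\]
symmetric. Recall that a \emph{partial cube} is a graph that embeds
isometrically in a hypercube. Over an arbitrary field, put
$h_\ell=\sum_k\dim\MH_{k,\ell}(G)$. We say that the magnitude homology
\emph{grows exponentially} if $\limsup h_\ell^{1/\ell}>1$.

\begin{theorem}[Exponential growth of magnitude homology]\label{thm:growth}
Let $G$ be a graph whose magnitude homology does not grow exponentially. Then
$G$ is a partial cube, and every root of $\det Z(q)$ is a root of unity.
\end{theorem}

\begin{proof}
As a matrix of formal power series, $Z^{-1}=\sum_k(-1)^k(Z-1)^k$. So the
coefficient of $q^\ell$ in the $(a,b)$ entry of $Z^{-1}$ is the Euler
characteristic of $\MC_{\ast,\ell}(a,b)$, which has absolute value at most
$h_\ell$. By hypothesis these series converge for $|q|<1$. Hence $Z(q)$ is
invertible throughout the open unit disc.

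The polynomial $\det Z(q)$ has integer coefficients and constant term $1$. Its
reciprocal polynomial is therefore monic, with nonzero roots lying in the closed
unit disc. By Kronecker's theorem they are roots of unity.

For real $q\in(-1,1)$ the matrix $Z(q)$ is real, symmetric and invertible, and
$Z(0)$ is the identity. So $Z(q)$ is positive definite on this whole interval.
We examine the two ends.

At $q=-1$, the matrix $((-1)^{d(x,y)})$ is positive semidefinite. It is thus
the Gram matrix of a family of unit vectors, and adjacent vertices receive
opposite vectors. Hence $G$ is bipartite.

At $q=1$, take real numbers $c_x$ with $\sum c_x=0$. The function
$\sum c_xc_yq^{d(x,y)}$ is nonnegative for $q$ just below $1$ and vanishes at
$1$. Differentiating gives $\sum c_xc_y\,d(x,y)\leq0$. By Schoenberg's
theorem~\cite{Schoenberg} there is a map $\varphi$ from $V(G)$ to a Euclidean
space with $\|\varphi(x)-\varphi(y)\|^2=d(x,y)$.

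A bipartite graph with such a map is a partial cube~\cite{RW}. We include the
argument. Each edge maps to a unit vector, and for edges $xy$ and $uv$,
\[
  2\bigl\langle\varphi(y)-\varphi(x),\,\varphi(v)-\varphi(u)\bigr\rangle
  =\bigl(d(x,v)-d(y,v)\bigr)-\bigl(d(x,u)-d(y,u)\bigr).
\]
Both brackets equal $\pm1$ because $G$ is bipartite. So any two edge vectors are
orthogonal or agree up to sign, and we may take them to be coordinate vectors
up to sign. Along a shortest path from $x$, each step increases the squared
distance from $\varphi(x)$ by exactly $1$. Each step must therefore change a
coordinate that has not been changed before. Thus $\varphi(x)$ and $\varphi(y)$
differ in exactly $d(x,y)$ coordinates, and by $1$ in each of them. So
$\varphi$ is an isometric embedding into a hypercube.
\end{proof}

In particular, the magnitude homology of every non-bipartite graph grows
exponentially. Both behaviours occur among partial cubes.

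\begin{example}\label{eg:growth}
Trees, hypercubes and even cycles have magnitude homology of polynomial
growth~\cite{HW,Gu}. The Desargues graph, formed by the two middle levels of
the $5$-cube, is also a partial cube. Every row of its matrix $Z(q)$ sums to
\[
  1+3q+6q^2+6q^3+3q^4+q^5=(1+q)(1+2q+4q^2+2q^3+q^4),
\]
so each root of this polynomial is a root of $\det Z(q)$. At a root of the
quartic factor we have $q+q^{-1}=-1\pm i$. This is not real, so $|q|\neq1$. By
Theorem~\ref{thm:growth}, the magnitude homology of the Desargues graph grows
exponentially.
\end{example}

\end{document}
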